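# Policy counterfactuals with unknown information reduce to a semidefinite program exactly when information is eventually nested

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how volatile a linear rational-expectations economy would be under another policy rule, when the researcher knows the autocovariances of the data but not what agents know. We assume neither invertibility nor common information. Suppose that, in every pair of agents, one learns within a bounded delay what the other knows. Then finitely many linear matrix inequalities describe the identified set of counterfactual second moments exactly, with no limit on foresight or on the number of shocks. Under every other pattern of information sharing, some two-variable model has a set that is not even semialgebraic. For those patterns we give convergent outer bounds. Under common information, sharp bounds depend only on the Wold representation and the responses to policy shocks, and we characterize point identification. Applications give sharp bounds for inflation-forecast targeting and for the variance of stock price changes.

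## 1 Introduction

Policy rules are usually ranked by the variances they would produce. These variances depend on how early agents learn about disturbances, so computing them requires assumptions about information. Two are customary. The first is common information, under which the central bank and the private sector know the same things. The second is invertibility, under which what they know can be recovered from current and past data. Given both, McKay and Wolf (2023) and Caravello, McKay and Wolf (2026) identify counterfactual second moments from the Wold representation and the impulse responses to policy shocks.

News and foresight can break invertibility, see Hansen and Sargent (1991) and Leeper, Walker and Yang (2013). Once the two assumptions are dropped, the unknown is a collection of information flows with arbitrarily many shocks and arbitrarily long anticipation. For static finite games, Bergemann, Brooks and Morris (2022) show that finitely many inequalities describe all counterfactuals consistent with unknown information. To our knowledge, no such description has been available for stationary dynamic economies with unrestricted foresight, even under common information.

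This paper gives that description and determines when it exists. Call information *eventually nested* if, in every pair of agents, at least one learns within a bounded delay what the other knows. The econometrician counts as an agent.

There are three results. First, under eventual nesting, the identified set is the projection of an explicit finite system of linear matrix inequalities. Sharp bounds on any counterfactual variance or quadratic loss therefore solve a semidefinite program. The program is written directly from the model's equations and does not require determinacy.

Second, under common information, we obtain sharp bounds from the same two inputs that give point identification under invertibility. This result allows infinite-dimensional models and nonrational spectra. It includes a necessary and sufficient condition for invertibility to be dispensable.

Third, eventual nesting cannot be weakened. For every other pattern of delays, some model has a moment set that no finite system of polynomial inequalities describes, even with auxiliary variables. Our programs still give outer bounds, and their intersection is the exact set.

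*Relation to the literature.*—Bergemann and Morris (2013) characterize static Gaussian outcomes across information structures, and Miyashita and Ui (2023) optimize over them by semidefinite programming. Sayin, Akyol and Başar (2019) use semidefinite inequalities on posterior covariances in finite-horizon signaling with one receiver. We take from Bergemann, Brooks and Morris (2022) the device of joining the observed and counterfactual economies into one model.

The closest dynamic work is Chahrour and Ulbricht (2023), who characterize incomplete-information equilibria by orthogonality conditions on expectation errors. Lemma 2.1 is a version of their result. Those conditions involve every lag of an unknown process, and our contribution is their exact finite reduction. Plagborg-Møller and Wolf (2022) obtain sharp bounds without invertibility for variance decompositions under the prevailing rule.

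The proofs use three classical tools: triangular factorization (Katsoulis, Moore and Trent, 1993), dilation of a contraction (Sz.-Nagy and Foias, 1970), and the isometry argument for Nevanlinna–Pick interpolation (Agler and McCarthy, 2002). We prove the versions that we need.

*Applications.*—For inflation-forecast targeting, the identified set of inflation and output variances is a triangle, and invertibility selects its most favorable vertex. For ex-dividend stock prices, Lansing (2016) shows that more information can raise or lower the variance of price changes. We find the exact range under constant discounting.

*Outline.*—Section 2 defines the identified set and Section 3 characterizes it. Section 4 treats identification from policy shocks. Section 5 covers information that is not eventually nested. Section 6 discusses the limits of the analysis, Section 7 contains the applications, and Section 8 summarizes. The proofs of the theorems are in the appendix.

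## 2 Policy counterfactuals with unknown information

This section sets out a class of models and shows how data and counterfactual rules fit into it.

### 2.1 Equilibrium

Let $w_t\in\mathbb R^N$ collect all variables, observed or not. Random variables lie in a Hilbert space of variables with zero mean and finite variance. An *information flow* is an increasing family of closed subspaces. All processes and flows are stationary, meaning that one unitary operator maps each date-$t$ object to its date-$(t+1)$ counterpart. Spans are always closed.

Agent $i\in\{0,\dots,I\}$ has a flow $\mathcal H^i_t$, with orthogonal projection $E^i_t$. Conditional expectations are a special case. The equilibria that we construct are Gaussian, so their linear projections are also conditional expectations.

A model has three ingredients.

- Matrices $O_i,A_i,B_i$ define what agent $i$ must observe and what it cannot predict:
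$$o^i_t=O_iw_t,\qquad \tau^i_{t+1}=A_iw_{t+1}-B_iw_t .$$
- Delays $d_{ij}\in\{0,1,\dots,\infty\}$ bound the time that $i$ needs to learn what $j$ knows. Without loss of generality, $d_{ii}=0$ and $d_{ik}\le d_{ij}+d_{jk}$.
- A set $\mathcal C$, defined by finitely many linear equations and weak inequalities, restricts $\Gamma:=\operatorname{Var}\big((w_t',w_{t+1}')'\big)$.

**Definition 2.1 (Equilibrium).** An equilibrium is a process $w$ and flows $\mathcal H^0,\dots,\mathcal H^I$ such that:

(i) the entries of $o^i_t$ belong to $\mathcal H^i_t$;

(ii) $E^i_t\tau^i_{t+1}=0$;

(iii) $\mathcal H^j_{t-d_{ij}}\subset\mathcal H^i_t$ whenever $d_{ij}<\infty$;

(iv) $\Gamma\in\mathcal C$.

Let $\mathcal S$ be the set of all equilibrium matrices $\Gamma$.

An identity is imposed in $\mathcal C$ by giving its residual zero variance. The equation $p_t=E^i_tq_{t+1}$ is imposed by placing $p_t$ in $o^i_t$ and $q_{t+1}-p_t$ in $\tau^i_{t+1}$. Enlarging $w_t$ accommodates finitely many leads, lags, lagged expectations and higher-order expectations.

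**Lemma 2.1.** *A process $w$ with $\Gamma\in\mathcal C$ is part of an equilibrium if and only if*
$$\operatorname{Cov}(\tau^i_{t+1},o^j_{t-h})=0\quad\text{for all } i,j \text{ and all integers } h\ge d_{ij}.\tag{2.1}$$

*Proof.* In an equilibrium, $o^j_{t-h}$ lies in $\mathcal H^i_t$ for $h\ge d_{ij}$, so (ii) gives (2.1). Conversely, set
$$\mathcal H^i_t=\operatorname{span}\{o^j_{t-h}:0\le j\le I,\ h\ge d_{ij}\}.\tag{2.2}$$
Then (i) follows from $d_{ii}=0$, (ii) from (2.1), and (iii) from the triangle inequality. ∎

### 2.2 Data and counterfactual rules

Suppose the data $y_t\in\mathbb R^n$ have the Wold representation
$$y_t=H\xi_t,\qquad \xi_{t+1}=\Phi\xi_t+\Xi u_{t+1},\qquad \operatorname{Var}(u_t)=\mathrm I,\tag{2.3}$$
where $\Phi$ is stable, that is, has spectral radius below one. This covers stable VAR and VARMA models.

Include (2.3) in $\mathcal C$. Let agent 0 be the econometrician, with $o^0_t=u_t$, $\tau^0_{t+1}=u_{t+1}$, and $d_{0j}=\infty$ for $j\ne0$. These conditions say exactly that $y$ has the observed autocovariances. They allow other agents to forecast $u$ at every horizon.

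Let $x_t$ be the baseline endogenous variables, including $y_t$, and let $\eta_t$ be the structural disturbances. The law of $\eta$ may be left unrestricted. Let $\tilde x_t$ satisfy the same private-sector equations as $x_t$, with the same disturbances and information, together with the new policy rule. The baseline rule need not be known.

Stacking $w_t=(x_t,\tilde x_t,\eta_t,\xi_t,u_t)$ gives a model of the form above. Its set $\mathcal S$ is the identified set for the joint second moments of the two economies. A counterfactual variance or quadratic loss is a linear function of $\Gamma$.

## 3 Semidefinite identification

Condition (2.1) restricts infinitely many autocovariances. This section replaces it by finitely many restrictions on forecast-error covariances.

### 3.1 Forecast-error covariances

Fix $K\ge0$ and define the window $z_t=(w_{t-K}',\dots,w_{t+1}')'$. For a matrix $\Omega$ of order $(K+2)N$, let $\Omega^-$ delete its last $N$ rows and columns, and let $\Omega^+$ delete its first $N$.

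Let $\Omega=\operatorname{Var}(z_t)$. Given a flow $\mathcal G^i$, let $\Omega_i$ be the covariance matrix of the error from projecting $z_t$ on $\mathcal G^i_t$. Then
$$\Omega^-=\Omega^+,\qquad \Omega_i^-\preceq\Omega_i^+\quad\text{for all } i,\tag{3.1}$$
where $\preceq$ is the positive semidefinite order. The equality is stationarity. The inequality says that agents do not forget: both sides are error covariances for $(w_{t-K},\dots,w_t)$, the left given $\mathcal G^i_t$ and the right given $\mathcal G^i_{t-1}$.

For nested flows, there are no further restrictions.

**Theorem 3.1 (Realization of nested information).** *Let $\Omega\succeq\Omega_0\succeq\dots\succeq\Omega_I\succeq0$. These matrices arise from a process $w$ and flows $\mathcal G^0_t\subset\dots\subset\mathcal G^I_t$ if and only if (3.1) holds. In that case $w_t$ can be chosen as a linear function of a stationary Gaussian VAR(1) of dimension $(I+2)(K+2)N$.*

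Appendix A.1 contains the proof. It builds the economy backward in time, with a block triangular transition matrix. Triangularity lets each agent reconstruct yesterday's information from today's, which makes all the flows increasing at once.

### 3.2 The identified set

**Assumption 3.1 (Eventual nesting).** For all $i$ and $j$, $\min(d_{ij},d_{ji})<\infty$.

Provided agents eventually see the data, this covers common information and any hierarchy between a central bank and the private sector. It also covers dispersed information that is pooled after a fixed lag. Information sets need not be comparable at any given date.

Take $K$ at least as large as every finite delay. For linear functions $a=Pz_t$ and $b=Qz_t$, write $\Omega[a,b]=P\Omega Q'$ and $\Omega[a]=\Omega[a,a]$. Consider the conditions
$$\Omega\succeq\Omega_j\succeq\Omega_i\succeq0\quad\text{whenever } d_{ij}<\infty,\tag{3.2}$$
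$$\Omega_i[o^i_{t-K}]=0,\qquad \Omega_i[\tau^i_{t+1}]=\Omega[\tau^i_{t+1}]\quad\text{for all } i,\tag{3.3}$$
$$\Omega[\tau^i_{t+1},o^j_{t-h}]=0\quad\text{whenever } d_{ij}\le h<K.\tag{3.4}$$
Here $\Omega_i$ represents agent $i$'s uncertainty given observations that are at least $K$ periods old. Condition (3.4) handles the more recent observations.

Let $\mathcal S_K$ be the set of $\Gamma\in\mathcal C$ that equal the lower right $2N\times2N$ block of $\Omega$ for some solution $(\Omega,\Omega_0,\dots,\Omega_I)$ of (3.1)–(3.4).

**Theorem 3.2 (Semidefinite identification of policy counterfactuals).** *For any delays, $\mathcal S\subset\mathcal S_K$. Under Assumption 3.1,*
$$\mathcal S=\mathcal S_K,$$
*and every point is attained by a Gaussian equilibrium of the form in Theorem 3.1.*

Appendix A.2 contains the proof. The identified set of a quadratic loss is therefore an interval, possibly empty or unbounded. Its endpoints are the values of two semidefinite programs in $I+2$ matrices of order $(K+2)N$. Stacking two counterfactual economies gives sharp bounds on the difference in loss between two rules.

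## 4 Counterfactuals from policy shocks without invertibility

This section returns to common information and replaces the structural equations by responses to policy shocks.

### 4.1 The counterfactual map

Let $y_t=\sum_{j\ge0}\Theta_j\varepsilon_{t-j}$ with square-summable coefficients. All agents observe current and past $\varepsilon_t$, which is i.i.d. with identity covariance and unknown finite dimension.

Let $\Psi$ map an announced path of policy shocks into the path of $y$, and write the new rule as a restriction $\mathcal Ay=0$ on paths. Suppose $\mathcal A\Psi$ is invertible. In the determinate linear economies of McKay and Wolf (2023), a baseline impulse response $\theta\in\ell^2(\mathbb N_0;\mathbb R^n)$ becomes $M\theta$ under the new rule, where
$$M=\mathrm I-\Psi(\mathcal A\Psi)^{-1}\mathcal A .$$

We take $M$ as known. The target is $V=\mathbb E[\tilde y_t'Q\tilde y_t]$ for a symmetric matrix $Q$. Since the disturbances are unrestricted, its identified set $\mathcal V$ is its range over all $\Theta$ that reproduce the autocovariances of $y$.

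Write $\mathcal T(f)$ for the block Toeplitz operator whose $(i,j)$ block is the Fourier coefficient $f_{i-j}$.

**Assumption 4.1.**

(i) The Wold representation $y_t=C(L)u_t$ has absolutely summable coefficients, with $\operatorname{Var}(u_t)=\mathrm I_n$.

(ii) $M-\mathcal T(G)$ is compact for some continuous matrix function $G$ on the unit circle.

Part (ii) is the Toeplitz-plus-compact structure that Auclert, Rognlie and Straub (2023) study for stationary models, including those with heterogeneous agents.

### 4.2 Sharp bounds

The Wold innovation is spanned by current and past shocks. Hence $u_t=S(L)\varepsilon_t$ and $\Theta(L)=C(L)S(L)$. The only restriction on the one-sided filter $S$ is that $u$ be white, that is, $SS^*=\mathrm I_n$ almost everywhere on the circle. Let $s^k$ be the coefficient sequence of the $k$th column of $S$, so that $\sum_k\|s^k\|^2=n$.

For continuous $f$ and $g$, the operator $\mathcal T(f)\mathcal T(g)-\mathcal T(fg)$ is compact (Böttcher and Silbermann, 1999). With $Q$ acting date by date, it follows that
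$$\mathcal T(C)^*M^*QM\,\mathcal T(C)=\mathcal T(q)+R,\qquad q=C^*G^*QGC,$$
where $R$ is known, compact and self-adjoint. Using $SS^*=\mathrm I_n$,
$$V=V^{pf}+\sum_k\langle s^k,Rs^k\rangle,\qquad V^{pf}:=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{tr}q\,d\omega .\tag{4.1}$$
The term $V^{pf}$ is the perfect-foresight loss, obtained in the limit as all shocks are announced ever further ahead.

For a stable matrix $\Lambda$ and a conformable $B$, define $\Pi s=\sum_{j\ge0}\Lambda^jBs_j$ and
$$\mathcal P=\Big\{P\succeq0:\ \sum_{j\ge0}\Lambda^j(BB'-P)\Lambda'^j\succeq0\Big\}.\tag{4.2}$$
This is a matrix form of the variance bound of West (1988).

**Theorem 4.1 (Identification without invertibility).** *Let Assumption 4.1 hold.*

*(i) As $S$ varies, $\sum_k(\Pi s^k)(\Pi s^k)'$ ranges exactly over $\mathcal P$.*

*(ii) $\mathcal V$ is an interval. For every symmetric $W$, its Hausdorff distance from $\{V^{pf}+\operatorname{tr}(WP):P\in\mathcal P\}$ is at most $n\|R-\Pi^*W\Pi\|$. The two sets coincide if $R=\Pi^*W\Pi$.*

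*(iii) $V$ is point identified if and only if $R=0$. The value $V^{pf}$ is an endpoint of $\mathcal V$ if and only if $R$ is positive or negative semidefinite.*

Appendix A.3 contains the proof. The error in (ii) can always be made arbitrarily small. Take $\Lambda$ to be the block down-shift on $\mathbb R^{n(J+1)}$ and $B=(\mathrm I_n,0,\dots,0)'$, so that $\Pi s=(s_0',\dots,s_J')'$. Take $W$ to be the corresponding leading block of $R$. Compactness gives $\|R-\Pi^*W\Pi\|\to0$ as $J\to\infty$.

## 5 Information that is not eventually nested

This section shows that Assumption 3.1 is the exact condition for a finite description, and states what survives without it.

### 5.1 Failure of finite descriptions

A set is semialgebraic if it is a finite union of sets defined by finitely many polynomial equations and inequalities. Projections of such sets are semialgebraic, so every $\mathcal S_K$ is semialgebraic.

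**Theorem 5.1 (Necessity of eventual nesting).** *If the delays violate Assumption 3.1, there is a model with these delays, integer coefficients and $N=2$ for which $\mathcal S$ is not semialgebraic.*

Appendix A.4 contains the proof. In the example, two agents observe unit-variance disturbances $a_t$ and $b_t$ respectively, and neither can predict its own. The sharp upper bound on $\operatorname{Var}(a_t+b_t+b_{t-1})$ is $3+8/\pi$.

### 5.2 Convergent outer bounds

**Theorem 5.2 (Arbitrary information sharing).** *Fix any delays. Let $K\ge1$ range over the integers that are at least as large as every finite delay.*

*(i) Every limit point of a sequence $\Gamma_K\in\mathcal S_K$, $K\to\infty$, belongs to $\mathcal S$. In particular $\mathcal S=\bigcap_K\mathcal S_K$. If $\mathcal C$ is compact and $\mathcal S$ is nonempty, the semidefinite bounds converge to the sharp bounds.*

*(ii) Let $\Gamma\in\mathcal S_K$ and $\delta=\pi/(K+1)$. There is a Gaussian process with the variance in $\Gamma$ and with $\cos\delta$ times its first autocovariance. With suitable flows, it satisfies (i) and (iii) of Definition 2.1, and*
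$$\operatorname{Var}(E^i_t\tau^i_{t+1})\preceq\delta^2\operatorname{Var}(A_iw_t)\quad\text{for all } i.$$

Appendix A.5 contains the proof. Thus each point of $\mathcal S_K$ is reproduced with relative error $O(K^{-2})$ by an economy whose expectational conditions fail by $O(K^{-1})$ in root mean square.

## 6 Scope and interpretation

### 6.1 What is held fixed

The counterfactual holds information fixed across rules. A policy that changes information can be represented by assigning the counterfactual equations to additional agents. Theorem 3.2 then applies if the enlarged pattern is eventually nested, and Theorem 5.2 applies otherwise.

A model lists what agents must know and what they cannot predict. It does not require that they see only a given list of signals. There are finitely many information sets, and stationary sunspots are allowed, including perfectly predictable ones.

### 6.2 What sharpness means

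The bounds exhaust the autocovariances of the data, and hence its whole distribution when the data are Gaussian. With non-Gaussian data, higher moments may tighten them.

The results are for the population, with the model's coefficients or the map $M$ taken as known. Taking the union of the bounds over a confidence region for these inputs and the Wold parameters gives valid, possibly conservative, inference.

Theorem 5.1 concerns the class of all models with given delays. A particular model may have a finite description even when Assumption 3.1 fails.

## 7 Applications

### 7.1 Inflation-forecast targeting

The data include inflation $\pi_t$ and the output gap $g_t$. They satisfy
$$\pi_t=\beta E^P_t\pi_{t+1}+\kappa g_t+\eta_t,$$
with $0<\beta<1$, $\kappa>0$ and $\eta$ unrestricted. The central bank $B$ sees the baseline data, and the private sector $P$ knows everything that the bank knows. Under the new rule, the bank chooses $\tilde g_t\in\mathcal H^B_t$ so that $E^B_t\tilde\pi_t=0$.

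Let $\hat\pi_{t+1|t}$ be the Wold forecast and $\sigma^2$ its error variance. Let $\hat V$ be the variance of $\hat g_t=g_t-(\pi_t-\beta\hat\pi_{t+1|t})/\kappa$. The identified set is the triangle
$$\operatorname{Var}\tilde\pi_t\ge0,\qquad \operatorname{Var}\tilde g_t\ge\hat V,\qquad (1-\beta^2)\operatorname{Var}\tilde\pi_t+\kappa^2(\operatorname{Var}\tilde g_t-\hat V)\le\beta^2\sigma^2.\tag{7.1}$$

To see this, let $\nu_{t+1}=\pi_{t+1}-E^B_t\pi_{t+1}$, which is white noise. Applying $E^B_t$ to both Phillips curves, and then solving forward, gives
$$\tilde g_t=\hat g_t+\frac\beta\kappa\big(E^B_t\pi_{t+1}-\hat\pi_{t+1|t}\big),\qquad \tilde\pi_t=-E^P_t\sum_{j\ge1}\beta^j\nu_{t+j}.$$
The two terms of $\tilde g_t$ are orthogonal, so $\kappa^2(\operatorname{Var}\tilde g_t-\hat V)=\beta^2(\sigma^2-\operatorname{Var}\nu_t)\ge0$. Also $(1-\beta^2)\operatorname{Var}\tilde\pi_t\le\beta^2\operatorname{Var}\nu_t$. Together these give (7.1).

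For sharpness, write $u=\sqrt a\,u^1+\sqrt b\,u^2+\sqrt{1-a-b}\,u^3$ with independent standard Gaussian white noises. Let the bank know the whole path of $u^1$, and let the private sector also know that of $u^2$. The two terms on the left of the last inequality in (7.1) then equal $b\beta^2\sigma^2$ and $a\beta^2\sigma^2$.

Invertibility selects the vertex $(0,\hat V)$. For $\beta=0.99$, the same data allow a counterfactual standard deviation of inflation of about $7\sigma$.

### 7.2 The variance of stock price changes

Let dividends $y_t=C(L)u_t$ be scalar, with information as in Section 4. The ex-dividend price is $p_t=E_tp^*_t$, where $p^*_t=\sum_{j\ge1}\beta^jy_{t+j}$. Engel (2005) shows that perfect foresight minimizes the variance of cum-dividend price changes. Lansing (2016) shows that the ordering can fail for ex-dividend prices.

Let $e_t=(E_t-E_{t-1})(p_t+y_t)$. Then $p^*_t-p_t=\sum_{j\ge1}\beta^je_{t+j}$, and so
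$$\Delta p_t^*=\Delta p_t-\beta e_t+(1-\beta)\sum_{j\ge1}\beta^je_{t+j}.$$
Taking variances and using $\operatorname{Cov}(\Delta p_t,e_t)=\operatorname{Var}e_t-\operatorname{Cov}(y_t,e_t)$ gives
$$\operatorname{Var}\Delta p_t=\operatorname{Var}\Delta p^*_t+\frac{2\beta}{1+\beta}\operatorname{Var}e_t-2\beta\operatorname{Cov}(y_t,e_t).$$

Apply Theorem 4.1(i) with $\Lambda=\operatorname{diag}(\beta,0)$ and $B=(1,1)'$. Then $\operatorname{Var}e_t=C(\beta)^2P_{11}$ and $\operatorname{Cov}(y_t,e_t)=C(0)C(\beta)P_{12}$.

Write $P_{11}=a^2$ and $P_{12}=ab$ with $a\ge0$, taking $b=0$ if $a=0$. Condition (4.2) is weakest at $P_{22}=b^2$. There it requires $a\le1$, $|b|\le1$ and
$$(1-a^2)(1-b^2)\ge(1-\beta^2)(1-ab)^2,$$
or equivalently $|a-b|\le\beta(1-ab)$. The attainable values are therefore exactly
$$\operatorname{Var}\Delta p_t=\operatorname{Var}\Delta p^*_t+2\beta\Big[\frac{C(\beta)^2a^2}{1+\beta}-C(0)C(\beta)\,ab\Big],$$
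$$0\le a\le1,\qquad \frac{a-\beta}{1-\beta a}\le b\le\frac{a+\beta}{1+\beta a}.$$

A Wold filter has no zeros inside the unit disc, so the bracket takes both signs for small $a$. Perfect foresight is thus never a bound.

For unit white-noise dividends and $\beta=0.95$, invertibility gives $0$ and perfect foresight gives $0.93$. The sharp upper bound is about $2.50$. The bound of Shiller (1981), which uses only the variance of dividends, is $9.5$.

## 8 Conclusion

When information is eventually nested, stationarity, nesting and no forgetting are the only restrictions that must be added to a model's equations. Sharp bounds on policy counterfactuals then come from a finite semidefinite program, without invertibility or common information. When two agents may keep their information from each other forever, no finite algebraic description exists in general, but the same programs approach the identified set from outside.

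## A Appendix: proofs

We repeatedly use the following fact. If real matrices $X$ and $Y$ have the same size and $XX'=YY'$, then $X=YU$ for an orthogonal matrix $U$.

### A.1 Theorem 3.1

The next lemma is a finite-dimensional case of the factorization theorem of Katsoulis, Moore and Trent (1993).

**Lemma A.1.** *Let $X=[X_0,\dots,X_r]$ and $Y=[Y_0,\dots,Y_r]$ be partitioned alike. Suppose $\sum_{b\ge a}X_bX_b'\preceq\sum_{b\ge a}Y_bY_b'$ for every $a$. Then $X=YT$, where $\|T\|\le1$ and $T_{ab}=0$ for $a<b$.*

*Proof.* Let $\Delta_a$ be the positive semidefinite square root of $\sum_{b\ge a}(Y_bY_b'-X_bX_b')$, with $\Delta_{r+1}=0$. Since $X_aX_a'+\Delta_a^2=Y_aY_a'+\Delta_{a+1}^2$, there is an orthogonal $U_a$ with
$$[X_a,\Delta_a]=[Y_a,\Delta_{a+1}]U_a .$$
Start from $[Y,0]$. For $a=r,r-1,\dots,0$, apply $U_a$ to column block $a$ and the appended block. The result is $[X,\Delta_0]=[Y,0]U$ with $U$ orthogonal.

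Column block $b$ of $U$ is final after step $b$, at which point no block $a<b$ has been touched. Hence $U_{ab}=0$ for $a<b\le r$. Delete the appended rows and columns of $U$ to obtain $T$. ∎

*Proof of the theorem.* Necessity was shown in Section 3.1. For sufficiency, choose square matrices $Z_0,\dots,Z_{I+1}$ with
$$Z_0Z_0'=\Omega-\Omega_0,\qquad Z_iZ_i'=\Omega_{i-1}-\Omega_i\ \ (1\le i\le I),\qquad Z_{I+1}Z_{I+1}'=\Omega_I .$$
With $Z=[Z_0,\dots,Z_{I+1}]$, we have $\Omega=ZZ'$ and $\Omega_i=\sum_{b>i}Z_bZ_b'$.

Let $Z^-$ delete the last $N$ rows of $Z$, and let $Z^+$ delete the first $N$. By (3.1), Lemma A.1 applies with $X=Z^-$ and $Y=Z^+$. Thus $Z^-=Z^+T$ for a block lower triangular contraction $T$.

*The process.* The law $N(0,\mathrm I)$ is invariant for the transition $s\mapsto N(Ts,\mathrm I-TT')$. Running this Markov chain backward in time gives a stationary Gaussian process with
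$$s_{t-1}=Ts_t+v_t,\qquad \operatorname{Var}s_t=\mathrm I,\qquad \operatorname{Var}v_t=\mathrm I-TT',$$
where $v_t$ is independent of $(s_t,s_{t+1},\dots)$. Being Gaussian and Markov, $s$ is also a VAR(1) in forward time.

Set $z_t=Zs_t$. Since
$$\operatorname{Var}(Z^+v_t)=Z^+Z^{+\prime}-Z^-Z^{-\prime}=\Omega^+-\Omega^-=0,$$
we have $Z^+s_{t-1}=Z^-s_t$. Consecutive vectors $z_t$ therefore overlap as windows must. They are the windows of the process $w$ whose date-$t$ value is the next-to-last block of $z_t$, and $\operatorname{Var}z_t=\Omega$.

*The flows.* Partition $s_t$ into blocks $s^0_t,\dots,s^{I+1}_t$ and define
$$\mathcal G^i_t=\operatorname{span}\{s^0_t,\dots,s^i_t,\ v_t,v_{t-1},\dots\}.$$
These spaces are nested in $i$. They increase in $t$ because $s^a_{t-1}=\sum_{b\le a}T_{ab}s^b_t+v^a_t$.

Each $v_r$ with $r\le t$ is orthogonal to $s_t$. The error from projecting $z_t$ on $\mathcal G^i_t$ is therefore $\sum_{b>i}Z_bs^b_t$, whose covariance is $\Omega_i$. ∎

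### A.2 Theorem 3.2

*Proof.* Take an equilibrium and define
$$\mathcal G^i_t=\operatorname{span}\{o^j_{t-h}:d_{ij}<\infty,\ h\ge K\}.$$
Let $\Omega$ and $\Omega_i$ be the associated covariance matrices. They satisfy (3.1). If $d_{ij}<\infty$, the triangle inequality gives $\mathcal G^j_t\subset\mathcal G^i_t$, which yields (3.2).

The vector $o^i_{t-K}$ lies in $\mathcal G^i_t$. By (2.1) and the choice of $K$, $\tau^i_{t+1}$ is orthogonal to $\mathcal G^i_t$. These two facts give (3.3), and (3.4) is part of (2.1). Hence $\mathcal S\subset\mathcal S_K$.

Now impose Assumption 3.1 and take a solution of (3.1)–(3.4) with $\Gamma\in\mathcal C$. The relation $d_{ij}<\infty$ is complete and transitive, so the agents can be renumbered to make $d_{ij}<\infty$ whenever $j\le i$. By (3.2), the matrices then form a chain. Theorem 3.1 supplies a Gaussian process $w$ and flows $\mathcal G^i$ that realize them.

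We verify (2.1). Fix any $i,j$ with $d_{ij}<\infty$. By (3.2) and (3.3),
$$0\preceq\Omega_i[o^j_{t-K}]\preceq\Omega_j[o^j_{t-K}]=0 .$$
Thus $o^j_{t-K}$ lies in $\mathcal G^i_t$. Since the flow is stationary and increasing, so does $o^j_{t-h}$ for every $h\ge K$.

The projection of $\tau^i_{t+1}$ on $\mathcal G^i_t$ has covariance $\Omega[\tau^i_{t+1}]-\Omega_i[\tau^i_{t+1}]=0$. This proves (2.1) for $h\ge K$, and (3.4) covers the remaining lags. Lemma 2.1 gives $\Gamma\in\mathcal S$. ∎

### A.3 Theorem 4.1

*Proof of (i).* Given $S$, let $F=\sum_j\Lambda^jBS_j$, so that the matrix in question is $P=FF'$. For $\chi_t=\sum_{j\ge0}\Lambda^jBu_{t+j}$,
$$\chi_t-E_{t-1}\chi_t=\sum_{j\ge0}\Lambda^jF\varepsilon_{t+j}.$$
The covariance of this error is at most $\operatorname{Var}\chi_t=\sum_j\Lambda^jBB'\Lambda'^j$. Hence $P\in\mathcal P$.

Conversely, take $P\in\mathcal P$ and let $D\succeq0$ be the sum in (4.2). Then $D+P=\Lambda D\Lambda'+BB'$. Write $D=XX'$ with $X$ of full column rank, empty if $D=0$. Write $P=FF'$ with $F$ having at least $n$ columns.

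Padding $[\Lambda X,B]$ with zero columns shows that $[X,F]=[\Lambda X,B]U$ for a matrix $U$ with $UU'=\mathrm I$. In blocks,
$$X=\Lambda XU_{11}+BU_{21},\qquad F=\Lambda XU_{12}+BU_{22}.\tag{A.1}$$

The matrix $U_{11}$ is stable. Indeed, suppose $U_{11}x=\mu x$ with $x\neq0$ and $|\mu|\ge1$. Then $\|U\|\le1$ forces $|\mu|=1$ and $U_{21}x=0$. By (A.1), $Xx=\mu\Lambda Xx$ with $Xx\ne0$, contradicting the stability of $\Lambda$.

Let $\varepsilon$ be standard Gaussian white noise and take the stationary solution of
$$\zeta_t=U_{11}\zeta_{t-1}+U_{12}\varepsilon_t,\qquad u_t=U_{21}\zeta_{t-1}+U_{22}\varepsilon_t .$$
Since $UU'=\mathrm I$, the vector $(\zeta_t,u_t)$ has identity covariance. Later values of $u$ depend only on $\zeta_t$ and later shocks, so $u$ is white.

Its coefficients are $S_0=U_{22}$ and $S_j=U_{21}U_{11}^{j-1}U_{12}$ for $j\ge1$. Iterating the first equation of (A.1) gives $X=\sum_j\Lambda^jBU_{21}U_{11}^j$. The second then gives $\sum_j\Lambda^jBS_j=F$.

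*Proof of (ii).* If $S$ and $\bar S$ are admissible, so is $[\sqrt a\,S,\sqrt{1-a}\,\bar S]$ for $0\le a\le1$. By (4.1), $\mathcal V$ is convex. For any $S$ and its matrix $P$,
$$|V-V^{pf}-\operatorname{tr}(WP)|\le\|R-\Pi^*W\Pi\|\sum_k\|s^k\|^2=n\|R-\Pi^*W\Pi\| .$$
Together with (i), this gives both remaining claims.

*Proof of (iii).* Let $s$ be a finitely supported sequence with $\sum_j\|s_j\|\le1$. Use the truncation described after the theorem, with $J$ beyond the support of $s$, and set $P=(\Pi s)(\Pi s)'$.

Here $\sum_j\Lambda^jBB'\Lambda'^j=\mathrm I$. Moreover $\sum_j\Lambda^jP\Lambda'^j=YY'$, where $Y$ is a finite section of convolution by $s$, so $\|Y\|\le1$. Thus $P\in\mathcal P$.

Letting $J\to\infty$ in (ii), the number $V^{pf}+\langle s,Rs\rangle$ lies in the closure of $\mathcal V$. This includes $V^{pf}$ itself, by taking $s=0$. Multiples of such sequences are dense in $\ell^2$. Hence $\mathcal V$ is not a point if $R\ne0$, and it extends to both sides of $V^{pf}$ if $R$ is indefinite. The converse statements follow from (4.1). ∎

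### A.4 Theorem 5.1

*Proof.* Choose $i,j$ with $d_{ij}=d_{ji}=\infty$. Let $w_t=(a_t,b_t)'$ and set
$$o^i_t=a_t,\qquad \tau^i_{t+1}=a_{t+1},\qquad o^j_t=b_t,\qquad \tau^j_{t+1}=b_{t+1}.$$
All other agents have $o=\tau=0$, and $\mathcal C$ imposes unit variances. By Lemma 2.1, the equilibria are exactly the jointly stationary pairs of unit white noises.

The spectral measure of such a pair has absolutely continuous diagonal entries. By positivity it has a density
$$\frac1{2\pi}\begin{pmatrix}1&\rho(\omega)\\ \overline{\rho(\omega)}&1\end{pmatrix},\qquad |\rho|\le1,\qquad \rho(-\omega)=\overline{\rho(\omega)},$$
and every such measurable $\rho$ occurs. For $0\le\lambda\le1$, maximizing frequency by frequency gives
$$f(\lambda):=\max_{\Gamma\in\mathcal S}\operatorname{Cov}(a_t,b_t+\lambda b_{t-1})=\frac1{2\pi}\int_{-\pi}^{\pi}|1+\lambda e^{\mathrm i\omega}|\,d\omega=\sum_{k\ge0}\binom{1/2}{k}^2\lambda^{2k}.$$
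The last step is Parseval's identity for $(1+\lambda z)^{1/2}$. The integral gives $f(1)=4/\pi$.

Since $\binom{1/2}{k}^2\sim1/(4\pi k^3)$,
$$f''(\lambda)\sim\frac1\pi\log\frac1{1-\lambda}\qquad\text{as }\lambda\uparrow1 .$$
If $\mathcal S$ were semialgebraic, the Tarski–Seidenberg theorem would make $f$ and $f''$ semialgebraic on $(0,1)$. By Puiseux expansion, a semialgebraic function that diverges as $\lambda\uparrow1$ is asymptotic to $c(1-\lambda)^{-r}$ for some $c\neq0$ and rational $r>0$. See Bochnak, Coste and Roy (1998) for both facts. This contradicts logarithmic growth. ∎

### A.5 Theorem 5.2

*Proof of (i).* Pass to a subsequence with $\Gamma_K\to\Gamma$. Each associated $\Omega$ is positive semidefinite, and it is block Toeplitz by (3.1). Its entries are bounded by the largest diagonal entry of $\Gamma_K$.

A diagonal argument gives a further subsequence along which the block at every lag converges. The limit is a positive semidefinite sequence, hence the autocovariance sequence of a Gaussian process. For each fixed $h$, (3.4) passes to the limit, so (2.1) holds. Since $\mathcal C$ is closed, Lemma 2.1 gives $\Gamma\in\mathcal S$.

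The inclusion $\mathcal S\subset\mathcal S_K$ now gives $\mathcal S=\bigcap_K\mathcal S_K$. When $\mathcal C$ is compact, apply the same argument to approximate optimizers to obtain convergence of the bounds.

*Proof of (ii).* Let $\Omega$ be associated with $\Gamma$. Theorem 3.1, applied with all error covariances equal to zero, gives a process $w$ with $\operatorname{Var}z_t=\Omega$.

We apply the Fejér–Korovkin taper. Let $\phi_t$ be an independent scalar Gaussian moving average with weights $\sqrt{2/(K+1)}\,\sin(k\delta)$, $k=1,\dots,K$. It has variance one, first autocovariance $\cos\delta$, and zero autocovariances from lag $K$ on. The process $\hat w_t=\phi_tw_t$ has the stated moments, and
$$\hat\tau^i_{t+1}=\phi_t\tau^i_{t+1}+(\phi_{t+1}-\phi_t)A_iw_{t+1}.$$

The first term is uncorrelated with $\hat o^j_{t-h}=\phi_{t-h}o^j_{t-h}$ for every $h\ge d_{ij}$. This follows from (3.4) when $h<K$, and from the autocovariances of $\phi$ when $h\ge K$.

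With the flows (2.2) formed from $\hat w$, the projection of $\hat\tau^i_{t+1}$ therefore equals that of the second term. That term has covariance
$$2(1-\cos\delta)\operatorname{Var}(A_iw_t)\preceq\delta^2\operatorname{Var}(A_iw_t).$$
These properties depend only on autocovariances, so they also hold for the Gaussian process with the autocovariances of $\hat w$. ∎
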